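# Spectator effects in charm lifetimes beyond dimension seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heavy quark expansion (HQE) of the $D^+$ width is dominated by four-quark terms of dimension six and seven, which nearly cancel. We determine how this series continues at order $\alpha_s^0$, for massless light quarks. It terminates at dimension eight, apart from operators that contain $D_\nu G^{\nu\mu}$ or at least two gluon field strengths. The terminating part is given in closed form for all spectator effects, together with the dimension-nine term. In the vacuum insertion approximation, the terminating part of Pauli interference is evaluated without expanding in $1/m_c$. Its terms beyond dimension seven add $-0.03\pm0.18\ \mathrm{ps}^{-1}$ to the $D^+$ width, whereas extrapolating the known orders suggests a next term of $-0.9\ \mathrm{ps}^{-1}$.

**Keywords:** charm lifetimes, heavy quark expansion, Pauli interference, weak annihilation.

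## Objectives

- Identification of the terms in the tree-level spectator series that can contribute to a width.
- Derivation of the complete series through dimension nine.
- Evaluation of its effect on the $D^+$ width.

## 1 Introduction

The HQE writes the width of a charmed hadron as a series in $1/m_c$ [1]. Lifetime differences come mainly from four-quark operators, which describe the participation of the spectator quark. The review [2] finds that the HQE reproduces the observed pattern. It also points out an unresolved puzzle: destructive Pauli interference can make the predicted $D^+$ width negative [3].

The lower orders have improved since then:

- The dimension-six coefficients, previously known at next-to-leading order (NLO) [4], have been extended by one order [5].
- The dimension-six matrix elements have been computed on the lattice [6].
- The dimension-seven coefficients are known at NLO [7]. They move the central $D^+$ width from $-0.07$ to $0.71\ \mathrm{ps}^{-1}$, compared with the measured $0.97\ \mathrm{ps}^{-1}$.

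These analyses stop at dimension seven or earlier. At leading order, however, dimensions six and seven contribute about $-1.6$ and $+1.2\ \mathrm{ps}^{-1}$. A further term in the same proportion would make the width negative again.

This paper obtains three results.

1. *Termination.* Beyond dimension eight, every tree-level spectator operator with a non-zero coefficient contains $D_\nu G^{\nu\mu}$ or at least two field strengths.
2. *Coefficients.* Two compact formulae give all tree-level spectator effects through dimension nine.
3. *The $D^+$ width.* In vacuum insertion, the terminating part has a closed form at finite $m_c$, and its terms beyond dimension seven have a small sum.

The first two are operator statements and need no hadronic model.

**Earlier work.** Dimension-seven terms were derived in [8, 9]. Dimension-eight terms for bottom hadrons were listed operator by operator in [10]; we have not compared with that list term by term. The suppression of Pauli interference by the spectator momentum was estimated with an average momentum in [11]. The background-field method is that of [12, 13]. That pure powers in an operator product expansion have no imaginary part is familiar from $\tau$ decays [14]. To our knowledge, the termination, the dimension-nine coefficients and the finite-$m_c$ formula of Section 4 are new.

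## 2 Basics of spectator effects

### 2.1 The effective Hamiltonian

Let $c,s,u,d$ be left-handed two-component fields, with colour indices $\alpha,\beta$. Cabibbo-favoured decays are described by

$$
\mathcal H=\kappa\left[C_1(s^\dagger_\alpha\bar\sigma^\mu c_\beta)(u^\dagger_\beta\bar\sigma_\mu d_\alpha)+C_2(s^\dagger_\alpha\bar\sigma^\mu c_\alpha)(u^\dagger_\beta\bar\sigma_\mu d_\beta)\right]+\text{h.c.},
\tag{1}
$$

where $\kappa=2\sqrt2\,G_FV$ and $V=V_{cs}^*V_{ud}$. We use $iD_\mu=i\partial_\mu+gA_\mu$.

The Fierz identity $(z_1^\dagger\bar\sigma^\mu z_2)(z_3^\dagger\bar\sigma_\mu z_4)=2(z_1^\dagger z_3^\dagger)(z_2z_4)$ lets us write Eq. (1) as a pair of light quarks coupled to a source. There are three choices of pair.

**Pauli interference in $D^+$.** The pair is $su$ and the source is a Lorentz scalar:

$$
\mathcal H=\phi_{\alpha\beta}\,(s_\alpha^\dagger u_\beta^\dagger)+\text{h.c.},\qquad
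\phi_{\alpha\beta}=2\kappa\left[C_2(c_\alpha d_\beta)+C_1(c_\beta d_\alpha)\right].
\tag{2}
$$

**$W$ exchange in $D^0$.** The pair is $s\bar d$ and the source is a vector:

$$
\mathcal H=s^\dagger\bar\sigma^\mu B_\mu d+\text{h.c.},\qquad
(B_\mu)_{\alpha\beta}=\kappa\left[C_1\delta_{\alpha\beta}\,u^\dagger\bar\sigma_\mu c+C_2\,u^\dagger_\beta\bar\sigma_\mu c_\alpha\right].
\tag{3}
$$

**Weak annihilation in $D_s^+$.** The pair is $u\bar d$. The source follows from Eq. (3) by $s\leftrightarrow u$ and $C_1\leftrightarrow C_2$.

### 2.2 The heavy quark expansion

At order $\alpha_s^0$, a spectator effect is the loop of the light pair between two sources, in a background gluon field. As usual, $gG_{\mu\nu}$ is counted as order one. Denoting the resulting effective Lagrangian by $\mathcal L$, the contribution to the width of a hadron $H$ of mass $M$ is

$$
\Delta\Gamma=\frac{\langle H|\mathcal T|H\rangle}{2M},\qquad \mathcal T=2\,\mathrm{Im}\,\mathcal L .
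\tag{4}
$$

Total derivatives drop out of this forward matrix element. Contractions between the spectator fields of the two sources belong to the two-quark series.

The sources have dimension three and carry momentum close to $m_cv$, where $v$ is the hadron velocity. Light-quark masses are set to zero. The $m_s^2$ term at dimension eight is already contained in the known mass dependence of the dimension-six coefficients [4].

## 3 The tree-level spectator series

Define

$$
\mathcal J^\mu=D_\nu\,gG^{\nu\mu},\qquad B_{\mu\nu}=D_\mu B_\nu-D_\nu B_\mu ,
$$

and write $\hat a=\gamma^\mu a_\mu$ for any vector $a$. Our result is

$$
\boxed{\ \mathcal T_\phi=\frac1{8\pi}\,\phi^\dagger(iD)^2\phi-\frac1{12\pi m_c}\,\phi^\dagger\,v\!\cdot\!\mathcal J\,\phi+R_\phi\ }
\tag{5}
$$

$$
\boxed{\begin{aligned}\mathcal T_B={}&\frac1{12\pi}\,\mathrm{tr}\Big\{-\tfrac12B^\dagger_{\mu\nu}B^{\mu\nu}+i\,gG^{\mu\nu}[B_\mu,B^\dagger_\nu]\Big\}\\&-\frac1{24\pi m_c}\,\mathrm{Tr}\Big[(\hat B\hat v\hat B^\dagger-\hat B^\dagger\hat v\hat B)P_L\hat{\mathcal J}\Big]+R_B\end{aligned}}
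\tag{6}
$$

Here tr runs over colour, and Tr over colour and Dirac indices. In Eq. (5), $D$ and $\mathcal J$ act on both colour indices of $\phi$. In Eq. (6), $D$ acts by commutation.

The first term of each equation contains dimensions six, seven and eight, and we call it the **terminating part**. The second term has dimension nine. The remainders $R$ start at dimension ten, and each of their operators contains $\mathcal J$ or at least two field strengths.

### 3.1 Terms with an imaginary part

In the Fock–Schwinger gauge $x\cdot A(x)=0$, the massless propagator has the form [12, 13]

$$
S(x,0)=\frac{\hat x}{2\pi^2x^4}+\frac{S_1(x)}{x^2}+S_2(x)\ln(-x^2)+S_3(x).
\tag{7}
$$

The $S_i$ are power series in $x$ whose coefficients are local operators. We use the following standard properties:

- $S_1$ starts with the field strength, at dimension two.
- $S_2$ starts at dimension three. Its terms linear in the field are proportional to $\mathcal J$ and its derivatives.
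- $S_3$ starts at dimension three and includes the soft-quark bilinears.

In this gauge the Taylor expansion of a source produces symmetrised covariant derivatives. Hence $\mathcal L$ is obtained by Fourier transforming the product of two propagators, replacing $q$ by the symmetrised $iD$, and expanding about $q=m_cv$.

**Terms without $S_2$.** Consider a term of the product whose background operator has dimension $n$. It contributes to $\mathcal T$ from dimension $6+n$ on. It is a polynomial in $x$ divided by a power of $x^2$, and is homogeneous of degree $n-6$.

It can therefore be written as a sum of terms $H_l(x)/(x^2)^a$, where $H_l$ is a harmonic polynomial of degree $l$, $a$ is an integer and $l-2a=n-6$. In Euclidean space,

$$
\int d^4x\,e^{iqx}\frac{H_l(x)}{(x^2)^a}
=\pi^2i^l\,2^{l+4-2a}\,\frac{\Gamma(b)}{\Gamma(a)}\,\frac{H_l(q)}{(q^2)^{b}},\qquad b=\frac{l+n-2}{2}.
\tag{8}
$$

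There are two cases.

1. For $n\ge3$, $b$ is a positive integer. The transform is rational and singular only at $q^2=0$. It has no imaginary part at any order of the expansion about $m_cv$.
2. For $n=0$ or $2$, $\Gamma(b)$ can have a pole. This is the logarithmic ultraviolet divergence of the loop. In Minkowski space it gives $P(q)\ln[\Lambda^2/(-q^2-i0)]$, with $\Lambda$ the cutoff and $P$ a polynomial of degree $2-n$. The imaginary part is $\pi P(q)$, whose expansion about $m_cv$ stops at dimension eight.

There is no gauge-covariant operator with $n=1$.

**Terms with $S_2$.** These have $n\ge3$ and contain $\mathcal J$ or at least two field strengths. Together with the two cases above, this proves the termination statement.

### 3.2 Dimensions six to eight

By case 2, the terminating part is $2\pi$ times the coefficient of $\ln\Lambda^2$ in the one-loop effective Lagrangian. Gauge invariance fixes that coefficient.

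**Scalar source.** The only gauge-invariant structure quadratic in $\phi$ with two derivatives is $\phi^\dagger(iD)^2\phi$. A single field strength cannot form a Lorentz scalar. The free loop fixes the normalisation:

$$
\mathcal L_{\rm div}=\frac{\ln\Lambda^2}{16\pi^2}\,\phi^\dagger(iD)^2\phi .
\tag{9}
$$

This gives the first term of Eq. (5).

**Vector source.** Up to an irrelevant sign of $B$, the doublet $(s,d)$ couples to the matrix gauge field

$$
\mathcal A_\mu=\begin{pmatrix}gA_\mu&B_\mu\\B^\dagger_\mu&gA_\mu\end{pmatrix}.
$$

Let $\mathcal F$ be its field strength. A left-handed fermion has the standard divergence

$$
\mathcal L_{\rm div}=-\frac{\ln\Lambda^2}{24\pi^2}\,\frac14\,\mathrm{tr}\,\mathcal F_{\mu\nu}\mathcal F^{\mu\nu},
\tag{10}
$$

where the trace now also includes flavour. The parity-odd part has no logarithmic divergence except for a total derivative.

The off-diagonal blocks of $\mathcal F_{\mu\nu}$ are $B_{\mu\nu}$ and its adjoint. The diagonal blocks are

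$$
gG_{\mu\nu}-i(B_\mu B^\dagger_\nu-B_\nu B^\dagger_\mu),\qquad
gG_{\mu\nu}-i(B^\dagger_\mu B_\nu-B^\dagger_\nu B_\mu).
$$

The part of $-\frac14\mathrm{tr}\,\mathcal F^2$ quadratic in $B$ is therefore the expression in braces in Eq. (6), traced over colour.

### 3.3 Dimension nine

The only contribution at this order is $S_2(0)\ln(-x^2)$ on one line, multiplied by the free propagator on the other. The coefficient $S_2(0)$ is the logarithmic divergence of the induced quark current. Varying Eq. (10) with respect to the gauge field gives, for each light flavour $\psi$,

$$
\langle\psi^\dagger_\alpha\bar\sigma^\mu\psi_\beta\rangle\equiv j^\mu_{\beta\alpha},\qquad
j^\mu=\frac{\ln\Lambda^2}{24\pi^2}\,\mathcal J^\mu .
\tag{11}
$$

The free propagator supplies the tree amplitude for scattering of the source on a soft quark. Summing over the two lines,

$$
\mathcal L_\phi=\phi^\dagger\,\frac{q\cdot j}{q^2}\,\phi,\qquad
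\mathcal L_B=\frac1{2q^2}\,\mathrm{Tr}\Big[(\hat B\hat q\hat B^\dagger-\hat B^\dagger\hat q\hat B)P_L\hat j\Big].
\tag{12}
$$

The signs are fixed by requiring a positive absorptive part at the pole of each tree amplitude. For example, $\phi+\bar u(p)\to s$ gives $-|\phi|^2\,2p\cdot q/(q+p)^2$, and the current of the antiquark is $-2p^\mu$.

Point splitting replaces $\ln\Lambda^2$ by $-\ln(-x^2)$, which becomes $\ln(-q^2-i0)$ after the Fourier transform. Constants do not affect the imaginary part, which is $-\pi$. Setting $q=m_cv$ gives the second terms of Eqs. (5) and (6), and completes their derivation.

### 3.4 Checks

**Dimension six.** Setting $iD\to m_cv$ reproduces the massless coefficients of [4], in units of $G_F^2m_c^2|V|^2/6\pi$:

| Effect | Colour singlet | Colour octet |
|---|---|---|
| Pauli interference | $C_1^2+C_2^2+6C_1C_2$ | $6(C_1^2+C_2^2)$ |
| $W$ exchange (scalar minus vector operator) | $3C_1^2+2C_1C_2+C_2^2/3$ | $2C_2^2$ |

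**Current conservation.** A source $B_\mu=D_\mu\beta$ can be removed by a flavour rotation of the massless quarks, so it must give no width. Work to first order in the field strength. After integration by parts, the terminating part of Eq. (6) equals

$$
+\frac{m_c}{12\pi}\,\mathrm{tr}\big([\beta,\beta^\dagger]\,v\cdot\mathcal J\big).
$$

The dimension-nine term gives the same expression with the opposite sign, as required.

**Triangle diagram.** Attach an abelian field of momentum $k$ to one line of the scalar loop. Give both sources virtuality $q^2$ and put $r=k^2/q^2$. Up to a constant, tensor reduction gives a vertex proportional to

$$
-2\ln(-q^2)-2F+(F-\ln r)\,\frac{1-r/2}{1-r/4}.
$$

Here $F$ is $q^2$ times the scalar triangle integral, and its logarithmic part is $-(1+r/6+\dots)\ln r$. The coefficient of $\ln(-q^2)$ is thus $-2(1+r/3+\dots)$. Equation (5) gives the same factor $1+r/3$, because $\mathcal J^\mu=-k^2gA^\mu$ for a transverse field.

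## 4 Lifetimes of $D$ mesons

### 4.1 Matrix elements at finite charm mass

Inserting Eq. (2) into the terminating part of Eq. (5) and applying the Fierz identity gives

$$
\mathcal T_\phi=\frac{2G_F^2|V|^2}{3\pi}\left[(C_1^2+C_2^2+6C_1C_2)\,O+6(C_1^2+C_2^2)\,T\right].
\tag{13}
$$

In four-component notation with left-handed fields,

$$
O=(\bar c\gamma^\alpha d)\big(\bar d\gamma_\alpha(iD)^2c\big)+\big(\bar c\gamma^\alpha(iD)^2d\big)(\bar d\gamma_\alpha c)+2(\bar c\gamma^\alpha iD^\mu d)(\bar d\gamma_\alpha iD_\mu c).
\tag{14}
$$

The operator $T$ has the same form, with a colour generator in each bilinear to the left of the derivatives.

We now use the **vacuum insertion approximation** (VIA), in which $O$ factorises and $T$ vanishes. The factorisation of $O$ is exact for a large number of colours.

Choose the phase of the meson state so that $\langle0|\bar d\gamma^\alpha c|D^+(p)\rangle=\frac12f_Dp^\alpha$.

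**One derivative.** The equation $\hat Dd=0$ makes the light-quark matrix element traceless. Define $K^{\alpha\mu}=p^\alpha p^\mu-\frac14M^2g^{\alpha\mu}$. Tracelessness and translation invariance give

$$
\begin{aligned}
\langle0|\overline{(iD^\mu d)}\gamma^\alpha c|D^+\rangle&=-\tfrac12f_D\,\xi K^{\alpha\mu},\\
\langle0|\bar d\gamma^\alpha iD^\mu c|D^+\rangle&=\tfrac12f_D\,(p^\alpha p^\mu-\xi K^{\alpha\mu}).
\end{aligned}
\tag{15}
$$

The number $\xi$ is the mean momentum fraction of the antiquark in the light-cone distribution amplitude.

**Two derivatives.** With $X=\frac g2\sigma_{\mu\nu}G^{\mu\nu}$, the equations of motion are $(iD)^2c=(m_c^2-X)c$ and $(iD)^2d=-Xd$. Define $\lambda_E^2$ and $\lambda_H^2$ by

$$
\begin{aligned}
\langle0|\bar dX\gamma^\alpha c|D^+\rangle&=\tfrac12f_Dp^\alpha(\lambda_H^2+\lambda_E^2),\\
\langle0|\bar d\gamma^\alpha Xc|D^+\rangle&=\tfrac12f_Dp^\alpha(\lambda_H^2-\lambda_E^2).
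\end{aligned}
\tag{16}
$$

In the rest frame, the magnetic part of $X$ commutes with $\gamma^0$ and the electric part anticommutes with it. For $m_c\to\infty$, these definitions therefore reduce to the parameters of Grozin and Neubert [15].

Next take the divergence of the sum of the two operators in Eq. (15):

$$
i\partial_\mu\Big[\bar d\gamma^\alpha iD^\mu c+\overline{(iD^\mu d)}\gamma^\alpha c\Big]=\bar d\gamma^\alpha(iD)^2c-\overline{\big((iD)^2d\big)}\gamma^\alpha c .
$$

Its matrix element fixes $\xi$:

$$
M^2\left(1-\tfrac32\xi\right)=m_c^2+2\lambda_E^2 .
\tag{17}
$$

**Pauli interference.** We use $K\cdot K=p_\alpha p_\mu K^{\alpha\mu}=\frac34M^4$. In units of $f_D^2M^2/4$, the three terms of Eq. (14) are

$$
m_c^2-\lambda_H^2+\lambda_E^2,\qquad-\lambda_H^2-\lambda_E^2,\qquad-\tfrac32\xi(1-\xi)M^2 .
$$

Adding them gives

$$
\Delta\Gamma_{\rm PI}=\frac{G_F^2|V|^2f_D^2M}{12\pi}\,(C_1^2+C_2^2+6C_1C_2)\,q_{\rm eff}^2 ,
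\tag{18}
$$

where, by Eq. (17),

$$
\boxed{\begin{aligned}q^2_{\rm eff}&=2m_c^2-M^2+2\lambda_E^2-2\lambda_H^2+\frac{2\,(M^2-m_c^2-2\lambda_E^2)^2}{3M^2}\\&=M^2\left(1-3\xi+\tfrac32\xi^2\right)-2(\lambda_E^2+\lambda_H^2)\end{aligned}}
\tag{19}
$$

No expansion in $1/m_c$ was used in evaluating $O$. The second form contains only hadronic quantities, which can be computed from vacuum-to-meson matrix elements.

To compare with the usual series, keep the physical $f_D$ and $M$ in the prefactor and put $\bar\Lambda=M-m_c$:

$$
q^2_{\rm eff}=m_c^2-2m_c\bar\Lambda+\left(\tfrac53\bar\Lambda^2+2\lambda_E^2-2\lambda_H^2\right)-\frac{8\bar\Lambda(\bar\Lambda^2+2\lambda_E^2)}{3m_c}+\dots
\tag{20}
$$

The first two terms are the known contributions of dimensions six and seven. The bracket is the dimension-eight contribution.

**Annihilation.** Only the colour-singlet part of $B_\mu$ survives in the VIA. Its commutator in Eq. (6) vanishes. Its vacuum-to-meson matrix element is proportional to $p_\mu$, so that of $B_{\mu\nu}$ vanishes too. The terminating parts of $W$ exchange and weak annihilation are therefore zero in the VIA for any $m_c$.

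### 4.2 The $D^+$ width

We take $f_D=0.212$ GeV, $M=1.870$ GeV and $m_c=1.36$ GeV. Including the Cabibbo-suppressed interference replaces $|V|^2$ by $|V_{ud}|^2(|V_{cs}|^2+|V_{cd}|^2)=0.948$.

At leading-logarithmic accuracy near $m_c$, $C_2+C_1=0.753$ and $C_2-C_1=1.763$, so that $C_1^2+C_2^2+6C_1C_2=-1.97$. Equation (18) becomes

$$
\Delta\Gamma_{\rm PI}=-0.86\ \mathrm{ps}^{-1}\times q^2_{\rm eff}/\mathrm{GeV}^2 .
\tag{21}
$$

Dimensions six and seven give $-1.59$ and $+1.19\ \mathrm{ps}^{-1}$. The latter agrees with the size of the leading-order term reported in [7]. Continuing these two terms geometrically would give $-0.89\ \mathrm{ps}^{-1}$ at dimension eight.

For $\lambda_E^2$ and $\lambda_H^2$ we use three sum-rule determinations, neglecting their finite-mass corrections. The last column is Eq. (19) minus the first two terms of Eq. (20), converted with Eq. (21).

| Input | $\lambda_E^2$ [GeV²] | $\lambda_H^2$ [GeV²] | Dimension eight [ps⁻¹] | Sum beyond dimension seven [ps⁻¹] |
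|---|---|---|---|---|
| [15] | $0.11\pm0.06$ | $0.18\pm0.07$ | $-0.25$ | $+0.01\pm0.13$ |
| [16] | $0.03\pm0.02$ | $0.06\pm0.03$ | $-0.32$ | $-0.14\pm0.05$ |
| [17] | $0.01\pm0.01$ | $0.15\pm0.05$ | $-0.13$ | $+0.03\pm0.09$ |

The dimension-eight term is well below the geometric extrapolation, and the higher terms of Eq. (20) largely cancel it. Varying $m_c$ between 1.27 and 1.48 GeV changes the last column by at most $0.07\ \mathrm{ps}^{-1}$. Combining this in quadrature with the envelope of the three rows gives

$$
\delta\Gamma(D^+)\big|_{\rm VIA}=-0.03\pm0.18\ \mathrm{ps}^{-1}.
\tag{22}
$$

The central value $0.71\ \mathrm{ps}^{-1}$ of [7] thus becomes $0.68\ \mathrm{ps}^{-1}$. The ratio

$$
\frac{\tau(D^+)}{\tau(D^0)}=1+\left[\Gamma(D^0)-\Gamma(D^+)\right]\tau(D^+)_{\rm exp}
$$

shifts by $+0.03\pm0.19$.

**Effects outside Eq. (22).** The following sizes are estimates, not bounds.

- Suppose the dimension-eight part of $T$ is $\epsilon\bar\Lambda^2$ in the units used for $O$, with $|\epsilon|\simeq0.23$ as at dimension six [6]. It then contributes about $0.3\ \mathrm{ps}^{-1}$.
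- For $\mathcal J\sim\bar\Lambda^3$, the dimension-nine term of Eq. (5) is of order $0.1\ \mathrm{ps}^{-1}$. The gluon equation of motion turns it into a six-quark operator with a factor $\alpha_s$.

Equation (22) also excludes $\alpha_s$ corrections beyond dimension seven. The larger uncertainties of the lower orders and of the two-quark series [3, 7] are unchanged.

## 5 Conclusion and outlook

Equations (5) and (6) extend the tree-level spectator series for charm from dimension seven to dimension nine. They also show that derivatives of the charm and spectator fields alone generate no terms beyond dimension eight. Since they are operator identities, they apply equally to charmed baryons, where the scalar source describes $W$ exchange and the vector source describes Pauli interference.

For the $D^+$ meson, the near cancellation between dimensions six and seven is not followed by another term of similar size in the VIA. The positive width found at NLO survives the inclusion of the whole terminating part.

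This does not establish quark–hadron duality for charm. The threshold of the light pair at $q^2=0$ is invisible at every order of the expansion about $q^2=m_c^2$. The natural next steps are lattice determinations of $\xi$ and $\lambda_E^2+\lambda_H^2$, which fix Eq. (19) without a charm-quark mass, and of the octet operator $T$.
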